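\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Rep}{Rep}
\newcommand{\low}{\mathrm{lower}}
\newcommand{\midd}{\mathrm{mid}}
\newcommand{\upp}{\mathrm{upper}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\gl}{\mathfrak{gl}}
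\newcommand{\co}{\colon}
\newcommand{\Fl}{F^{\vee}_{\low}}
\newcommand{\Fm}{F^{\vee}_{\midd}}

\title[Thin bimodules and the skew Howe 2-action]{Thin bimodules and the skew Howe 2-action in bordered knot Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Manion's theorem that categorified quantum $\gl(2)$ acts, through bimodules for trivalent vertices, on two-strand bordered knot Floer algebras viewed as 2-representations of the categorified negative half of $U_q(\gl(1|1))$.

In the lowest weight space, composites of the trivalent vertex bimodules are singular Bott--Samelson bimodules in two variables. We show that every homogeneous map between them extends uniquely to a 2-morphism of 2-representations. The existence of the maps for dots, crossings, cups, and caps follows at once, and their relations reduce to elementary identities for one divided difference operator.
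\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Ozsv\'ath--Szab\'o's bordered knot Floer homology \cite{OSz} attaches algebras to horizontal slices of a knot diagram and $A_\infty$ bimodules to the pieces between the slices. It is closely tied to the representation theory of $U_q(\gl(1|1))$. In \cite{Man}, Manion develops a variant adapted to the higher tensor product of Manion--Rouquier \cite{MR}. For two strands it has algebras $\A_{1,1}$ and $\A_2$, which categorify the tensor square and the exterior square of the vector representation, and bimodules $\Lambda$ and $Y$ for the two trivalent vertices.

These algebras are 2-representations of a categorification $\U^-$ of the negative half of $U_q(\gl(1|1))$, so they are objects of a bicategory $2\Rep(\U^-)$. The central result of \cite{Man} is that the duals ${^\vee}\Lambda$ and ${^\vee}Y$ generate a commuting action of the categorified quantum group $\dot{\U}_q(\gl(2))$ of \cite{Lau,KL,MSV}, as skew Howe duality suggests.

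\begin{theorem}[{\cite[Theorem 1.9]{Man}}; cf. Theorem~\ref{thm:Action}]\label{thm:IntroAction}
The maps assigned in \cite[Section 8.3]{Man} to dots, crossings, cups, and caps are well-defined 2-morphisms in $2\Rep(\U^-)$ and satisfy the relations of $\dot{\U}_q(\gl(2))$. They define a functor of bicategories
\[
\dot{\U}_q(\gl(2)) \to 2\Rep(\U^-)
\]
that descends to the Schur quotient $\Sc(2,2)$.
\end{theorem}

The proof in \cite{Man}, which is the only one we know of, is a direct computation. The maps are given by matrices in two weight spaces and are checked in turn to be 2-morphisms. More than forty further maps are then tabulated, with matrices of size up to $8 \times 8$, and the relations are verified by multiplying them.

We replace this computation with one structural statement. Let
\[
R = \F_2[U_1,U_2], \qquad S = \F_2[e_1,e_2] \subset R, \qquad e_1 = U_1+U_2, \quad e_2 = U_1U_2.
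\]
In the lowest weight space, $\Lambda$ and $Y$ are the ordinary bimodules ${_R}R_S$ and ${_S}R_R$. Call any composite of copies of $\Lambda$ and $Y$ a \emph{word}.

\begin{theorem}[cf. Theorem~\ref{thm:Extension}]\label{thm:IntroExtension}
Let $M$ and $N$ be words with the same source and target. Every homogeneous bimodule homomorphism between their lowest weight summands extends uniquely to a closed 2-morphism $M \to N$ of the same bidegree.
\end{theorem}

The proof rests on two observations about the sum of the quantum and homological gradings. First, each word has all its generators in one degree for this grading. This rules out homotopies between the maps in question, and it allows them only one $A_\infty$ input, a certain algebra element $\lambda$. Second, the categorified action of $U_q(\gl(1|1)^-)$ compares the middle weight space with the lowest one by erasing $\lambda$ from input sequences. No information is lost, because the idempotents record where $\lambda$ was.

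Given Theorem~\ref{thm:IntroExtension}, it is enough to prove Theorem~\ref{thm:IntroAction} in the lowest weight space. There a crossing is a cap followed by a cup, so the relations with the most strands become planar isotopies, and the others are identities in $R$.

\begin{remark}
The algebras, bimodules, and maps below are all Manion's. We take definitions from \cite{Man} but none of its lemmas or computations with these bimodules; in particular, we prove that $\Lambda$ and $Y$ are well-defined 1-morphisms. The only outside results we use are the formal properties of bordered bimodules recalled in Section~\ref{sec:Bordered} and the isotopy invariance of string diagrams for a biadjoint pair. We do not treat the general bigraded tensor product of \cite{Man} or the comparison with Ozsv\'ath--Szab\'o's crossing bimodules, which play no part in the proof. Numbered references to \cite{Man} follow the arXiv version.
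\end{remark}

\begin{remark}
The action in the lowest weight space is not new. It is the smallest interesting case of the equivariant flag variety 2-representation of Khovanov--Lauda \cite{KL}; see also \cite{Lau} and \cite[Section 4]{MSV}. We verify it directly, using the diagrammatics for Frobenius extensions described by Elias--Snyder--Williamson \cite{ESW}. The diagonal grading and the word ``thin'' are borrowed from knot homology \cite{Ras,MO}. Chang--Manion \cite{CM} interpret 1-morphism structure as a compatibility between weight summands, and Theorem~\ref{thm:IntroExtension} is similar in spirit to Soergel's Struktursatz \cite{Soe}. What we add is Theorem~\ref{thm:IntroExtension} and the resulting reduction to one weight space.
\end{remark}

\subsection*{Organization}

Section~\ref{sec:Bordered} fixes notation for DA bimodules. Section~\ref{sec:2Reps} describes the two 2-representations and proves the two observations above. Section~\ref{sec:Vertices} treats the trivalent vertex bimodules. We prove Theorem~\ref{thm:IntroExtension} in Section~\ref{sec:Extension} and Theorem~\ref{thm:IntroAction} in Section~\ref{sec:Action}.

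\section{Bordered algebra}\label{sec:Bordered}

We work over $\F_2$, with a bigrading $(\deg^q,\deg^h)$. Each algebra below has zero differential and a preferred homogeneous basis containing its basic idempotents. An \emph{input} is a basis element that is not an idempotent. Unmarked tensor products in this section are over idempotent rings.

\subsection{DA bimodules and morphisms}

Let $M$ and $N$ be finite-dimensional bigraded bimodules over the idempotent rings of algebras $A'$ and $A$, with chosen bases of \emph{generators}. A \emph{morphism} $f\co M \to N$ of bidegree $(i,j)$ is a family of maps
\[
(v,a_1,\ldots,a_r) \mapsto f(v,a_1,\ldots,a_r) \in A' \otimes N \qquad (r \geq 0)
\]
of bidegree $(i,j-r)$, defined for $v \in M$ and inputs $a_s \in A$, and compatible with idempotents. We extend $f$ linearly in the inputs and $A'$-linearly on the left. We often list its \emph{terms} $(v,a_1,\ldots,a_r) \mapsto bw$, where $v,w$ are generators and the \emph{output} $b$ is a basis element of $A'$. Set
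\begin{align*}
(g \circ f)(v,a_1,\ldots,a_r) &= \textstyle\sum_{s=0}^r g(f(v,a_1,\ldots,a_s),a_{s+1},\ldots,a_r), \\
(f \circ m)(v,a_1,\ldots,a_r) &= \textstyle\sum_{s=1}^{r-1} f(v,a_1,\ldots,a_sa_{s+1},\ldots,a_r).
\end{align*}

A \emph{DA bimodule} over $(A',A)$ is such an $M$ with a morphism $\delta\co M \to M$ of bidegree $(0,1)$ satisfying $\delta \circ \delta + \delta \circ m = 0$. We extend $\delta$ to idempotents in the strictly unital way: $\delta(v,1) = v$, and $\delta$ kills longer sequences containing an idempotent. Morphisms between DA bimodules have differential
\[
df = \delta \circ f + f \circ \delta + f \circ m,
\]
and $\sim$ denotes homotopy. We also require left boundedness, which holds whenever the input-free part of $\delta$ cannot be iterated indefinitely. This will be visible in every example.

\subsection{Box tensor products and duals}

The box tensor product $M \boxtimes N$ has generators $vw$, for generators $v$ of $M$ and $w$ of $N$ with matching idempotents. To compute $\delta(vw,a_1,\ldots,a_r)$, apply $\delta_N$ repeatedly (possibly zero times) starting at $w$, using up the inputs in order, and give the resulting sequence of outputs to $\delta_M(v,-)$. Then sum over all ways of doing this. Replacing $\delta_M$ by $f$ defines $f \boxtimes \id$, and replacing one $\delta_N$ by $g$ defines $\id \boxtimes g$.

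Both operations are chain maps on morphism complexes. With them, DA bimodules and homotopy classes of closed morphisms form a bicategory \cite[Section 2.3.2]{LOT}. Transposition $M \mapsto {^\vee}M$ identifies this bicategory with its analogue for AD bimodules, reversing 1-morphisms and 2-morphisms and preserving the bidegrees of the latter (see \cite[Definition 2.2.53]{LOT}).

A \emph{relabeling} is a bijection of generators that preserves bidegrees, idempotents, and $\delta$. It is an isomorphism. By strict unitality, its box tensor product with an identity morphism on either side is again a relabeling.

\section{2-representations and thin morphisms}\label{sec:2Reps}

\subsection{The algebras}

Write $\A = \A_{1,1}$ and $\B = \A_2$; we recall their explicit descriptions from \cite[Section 4.1]{Man}. Each is a sum of upper, middle, and lower weight spaces:
\[
\A_{\upp} = \F_2, \quad \A_{\low} = R, \qquad \B_{\upp} = 0, \quad \B_{\midd} = \F_2[e_1], \quad \B_{\low} = S,
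\]
all with monomial bases. The algebra $\A_{\midd}$ has a basis consisting of two idempotents $\iota_1,\iota_2$, the elements $U_i^k = \iota_iU_i^k\iota_i$ for $k \geq 1$, and an element $\lambda = \iota_2\lambda\iota_1$. The relations are $U_2\lambda = \lambda U_1 = 0$. We write $e_1 = U_1+U_2$ in $\A_{\midd}$ as well. The bidegrees are
\[
\deg U_i = (-2,2), \qquad \deg e_i = (-2i,2i), \qquad \deg \lambda = (1,0).
\]

The action of $\U^-$ is recorded by DA bimodules $\Fl$, over the middle and lower weight spaces, and $\Fm$, over the upper and middle weight spaces. Here and below, $k$ ranges over positive integers and unlisted terms are zero.
\begin{itemize}
\item For $\B$, the bimodule $\Fl$ has one generator $\xi$, of bidegree $(0,0)$, with $\delta(\xi,e_1^k) = e_1^k\xi$. We have $\Fm = 0$.
\item For $\A$, the bimodule $\Fl$ has generators $\xi_1,\xi_2$, with left idempotents $\iota_1,\iota_2$ and bidegrees $(-1,1),(0,0)$, and
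\[
\delta(\xi_2) = \lambda\xi_1, \qquad \delta(\xi_i,U_i^k) = U_i^k\xi_i.
\]
The bimodule $\Fm$ has generators $\zeta_1,\zeta_2$, with right idempotents $\iota_1,\iota_2$ and bidegrees $(0,0),(-1,0)$, and $\delta(\zeta_2,\lambda) = \zeta_1$.
\end{itemize}
The last piece of structure is an endomorphism $\tau$ of $\Fm \boxtimes \Fl$. It is zero for $\B$ and is $\zeta_1\xi_1 \mapsto \zeta_2\xi_2$ for $\A$.

\subsection{Morphisms of 2-representations}

For these two objects, the definitions of \cite[Section 3.4]{Man} read as follows. A \emph{1-morphism} $M$ consists of DA bimodules $M_{\upp}$, $M_{\midd}$, $M_{\low}$ over the corresponding weight spaces, with homotopy equivalences
\[
\varphi\co M_{\midd} \boxtimes \Fl \to \Fl \boxtimes M_{\low}, \qquad
\varphi\co M_{\upp} \boxtimes \Fm \to \Fm \boxtimes M_{\midd}
\]
of bidegree zero that intertwine $\tau$. The last condition equates two maps with domain $M_{\upp} \boxtimes \Fm \boxtimes \Fl$, so it is empty when $M_{\upp} = 0$. One composes 1-morphisms using $\boxtimes$ in each weight space, composing the maps $\varphi$. Identity 1-morphisms are identity bimodules with $\varphi = \id$.

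A \emph{2-morphism} $f\co M \to N$ is a triple of morphisms $(f_{\upp},f_{\midd},f_{\low})$ with
\begin{align}
(\id \boxtimes f_{\low}) \circ \varphi &\sim \varphi \circ (f_{\midd} \boxtimes \id), \label{eq:LowerSquare} \\
(\id \boxtimes f_{\midd}) \circ \varphi &\sim \varphi \circ (f_{\upp} \boxtimes \id). \label{eq:UpperSquare}
\end{align}
These are also composed in each weight space separately. Homotopy classes of closed 2-morphisms are the 2-morphisms of a bicategory, and $2\Rep(\U^-)$ is its AD version, obtained by transposition. We stay on the DA side until Section~\ref{sec:Action}.

\subsection{Thinness}

Define the \emph{diagonal degree} by $|\cdot| = \deg^q + \deg^h$. Then $|\lambda| = 1$, and every other basis element of $\A$ or $\B$ has diagonal degree zero.

\begin{definition}
A DA bimodule $M$ is \emph{thin} if all its generators have the same diagonal degree $|M|$. The \emph{excess} of a homogeneous morphism $f\co M \to N$ between thin bimodules is $|f|+|M|-|N|$. We call $f$ \emph{thin} if its excess is zero.
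\end{definition}

The bimodules $\Fl$ are thin of degree zero. Box tensor products of thin bimodules are thin. Thin morphisms are closed under composition and under box tensor products with identity morphisms of thin bimodules.

\begin{lemma}\label{lem:Thin}
In each term of a morphism between thin bimodules, the excess equals the number of inputs other than $\lambda$, plus one if the output is $\lambda$. In particular:
\begin{enumerate}
\item\label{it:ThinShape} a thin morphism has no inputs other than $\lambda$, and never has output $\lambda$;
\item\label{it:ThinHomotopy} homotopic thin morphisms are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
For a term $(v,a_1,\ldots,a_r) \mapsto bw$ of $f$, comparing degrees gives
\[
|f|+|M|-|N| = |b| + \textstyle\sum_s (1-|a_s|).
\]
This proves the first claim and \eqref{it:ThinShape}. A homotopy between thin morphisms has excess $-1$, so it has no terms.
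\end{proof}

\subsection{Erasing \texorpdfstring{$\lambda$}{lambda}}

Let $M$ and $N$ be DA bimodules over $(A',A_{\midd})$, where $A$ is $\A$ or $\B$. For each generator $v$ of $M$, exactly one generator of $\Fl$ has a matching idempotent. We may therefore name the generators of $M \boxtimes \Fl$ by those of $M$; this preserves diagonal degrees.

\begin{lemma}\label{lem:Erase}
The terms of $\delta$ on $M \boxtimes \Fl$ are obtained from those on $M$ by erasing $\lambda$ from the input sequences. The terms of $f \boxtimes \id$ are obtained from those of a morphism $f\co M \to N$ in the same way. Moreover:
\begin{enumerate}
\item\label{it:Injective} The chain map $f \mapsto f \boxtimes \id$ is injective.
\item\label{it:Image} Let $M$, $N$, and $g\co M \boxtimes \Fl \to N \boxtimes \Fl$ be thin. If $A = \A$, assume that $g(M\iota_1) \subset A' \otimes N\iota_1$. Then $g = f \boxtimes \id$ for a thin morphism $f$.
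\item\label{it:Triangular} If $A = \A$, then in $M \boxtimes \Fl$ we have $\delta(v,U_2) = 0$ for $v \in M\iota_1$, and $\delta(v,U_1) \in A' \otimes M\iota_1$ for all $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $A = \B$, the bimodule $\Fl$ passes each input $e_1^k$ on unchanged and kills the multiples of $e_2$. Thus $f \boxtimes \id$ has the same terms as $f$, and the claims follow; for \eqref{it:Image}, note that $g$ has no inputs by Lemma~\ref{lem:Thin}.

Let $A = \A$. The idempotents allow only two kinds of terms $(v,\mathbf{a}) \mapsto bw$ for $\delta$ or $f$:
\begin{itemize}
\item $v$ and $w$ have the same right idempotent $\iota_i$, and $\mathbf{a}$ is a sequence of powers of $U_i$;
\item $v$ and $w$ have right idempotents $\iota_2$ and $\iota_1$ respectively, and $\mathbf{a}$ consists of some powers of $U_2$, then $\lambda$, then some powers of $U_1$.
\end{itemize}
At $\xi_i$, the bimodule $\Fl$ passes on powers of $U_i$ unchanged. It moves from $\xi_2$ to $\xi_1$ by producing $\lambda$ without using an input. So it produces $\mathbf{a}$ in exactly one way, namely from $\mathbf{a}$ with $\lambda$ erased. This proves the first statement, and \eqref{it:Triangular} follows from the list. The list also shows that $\mathbf{a}$ is determined by $v$, $w$, and the erased sequence, which gives \eqref{it:Injective}.

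In \eqref{it:Image}, the morphism $g$ has no inputs. Define $f$ by keeping each term $v \mapsto bw$ of $g$ that preserves the right idempotent, and replacing each term from $\iota_2$ to $\iota_1$ by $(v,\lambda) \mapsto bw$. By hypothesis $g$ has no other terms. Then $f \boxtimes \id = g$, and $f$ has the bidegree of $g$.
\end{proof}

\section{Bimodules for the trivalent vertices}\label{sec:Vertices}

An ordinary bimodule with a finite homogeneous basis as a left module is a DA bimodule, with $\delta(v,a) = va$. The lower summands below are of this form. For such bimodules $\boxtimes$ is the ordinary tensor product, and closed morphisms without inputs are ordinary bimodule homomorphisms.

\subsection{The \texorpdfstring{$\lambda$}{lambda}-shaped vertex}

\begin{definition}
The bimodule $\Lambda$ over $(\A,\B)$ has $\Lambda_{\upp} = 0$ and $\Lambda_{\low} = {_R}R_S$, with generator $1$ in bidegree $(0,0)$. Its middle summand has generators $x_1,x_2$, with left idempotents $\iota_1,\iota_2$ and bidegrees $(-1,1),(0,0)$, and
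\[
\delta(x_2) = \lambda x_1, \qquad \delta(x_i,e_1^k) = U_i^kx_i.
\]
\end{definition}

\begin{proposition}\label{prop:Lambda}
The DA bimodule $\Lambda$ is well-defined and thin of degree $0$. The relabeling $\varphi(x_i\xi) = \xi_i1$ makes it a 1-morphism.
\end{proposition}

\begin{proof}
The DA relations follow from $U_2\lambda = 0 = \lambda U_1$. The bimodule $\Fl \boxtimes \Lambda_{\low}$ is $\Fl$ with its right action restricted to $S$. There $e_1$ acts on $\xi_i$ by $U_i$ and $e_2$ acts by zero, so $\varphi$ is a relabeling. The bimodule $\Fm \boxtimes \Lambda_{\midd}$ has two generators and the single term $\zeta_2x_2 \mapsto \zeta_1x_1$. It is contractible, so the zero map to it from $\Lambda_{\upp} \boxtimes \Fm = 0$ is a homotopy equivalence.
\end{proof}

\subsection{The Y-shaped vertex}

\begin{definition}
The bimodule $Y$ over $(\B,\A)$ has $Y_{\upp} = 0$ and $Y_{\low} = {_S}R_R$, with generators $U_1,1$ in bidegrees $(-1,2),(1,0)$. Its middle summand has generators $y_1,y_2$, with right idempotents $\iota_1,\iota_2$ and bidegrees $(0,1),(1,0)$, and
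\[
\delta(y_i,U_i^k) = e_1^ky_i, \qquad \delta(y_2,\lambda,U_1^k) = \delta(y_2,U_2^k,\lambda) = e_1^{k-1}y_1.
\]
\end{definition}

\begin{proposition}\label{prop:Y}
The DA bimodule $Y$ is well-defined and thin of degree $1$. The relabeling $\varphi(y_1\xi_1) = \xi U_1$, $\varphi(y_2\xi_2) = \xi 1$ makes it a 1-morphism.
\end{proposition}

\begin{proof}
On $Y_{\midd}$, the morphism $\delta \circ \delta + \delta \circ m$ has excess $2$. By the degree count in Lemma~\ref{lem:Thin}, it can be nonzero only on
\[
(y_i,U_i^k,U_i^l), \quad (y_2,\lambda,U_1^k,U_1^l), \quad (y_2,U_2^k,U_2^l,\lambda), \quad (y_2,U_2^k,\lambda,U_1^l).
\]
In the first three cases, cutting between the two powers cancels with multiplying them. In the last, cutting before $\lambda$ cancels with cutting after it. The two cancelling terms are $e_1^{k+l}y_i$ in the first case and $e_1^{k+l-1}y_1$ in the others.

Erasing $\lambda$, we see that $Y_{\midd} \boxtimes \Fl$ has terms
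\[
(y_1,U_1^k) \mapsto e_1^ky_1, \qquad (y_2,U_1^k) \mapsto e_1^{k-1}y_1, \qquad (y_2,U_2^k) \mapsto e_1^{k-1}(y_1+e_1y_2).
\]
This is multiplication in $\Fl \boxtimes Y_{\low} = R/(e_2)$ in the basis $U_1,1$, because $U_i^k = e_1^{k-1}U_i$ and $U_2 = U_1+e_1$ in that ring. The other map $\varphi$ has zero domain and codomain.
\end{proof}

\begin{remark}
These are the 1-morphisms $\Lambda$ and $Y_{\mathrm{fs}}$ of \cite[Sections 5 and 6]{Man}. There $\iota_1,\iota_2$ are called $\mathrm{ou},\mathrm{uo}$, and $x_1,x_2,y_1,y_2$ are called $X,Y,A',B'$. The generator of $\Lambda_{\low}$ is $Z$, and those of $Y_{\low}$ are $w_1C'$ and $C'$.
\end{remark}

\subsection{Compositions}\label{sec:Words}

We count the identity 1-morphisms of $\A$ and $\B$ as empty words. Propositions~\ref{prop:Lambda} and \ref{prop:Y} show that every word $M$ has the following properties.
\begin{enumerate}
\item[(W1)] It is thin, and $|M|$ is the number of factors $Y$.
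\item[(W2)] The map $\varphi\co M_{\midd} \boxtimes \Fl \to \Fl \boxtimes M_{\low}$ is a relabeling. From now on we identify these two bimodules.
\item[(W3)] The bimodule $M_{\low}$ is $S$ or a tensor product of copies of $R$ over $R$ and $S$. So the left and right actions of $e_1$ on it agree.
\item[(W4)] Unless $M$ is the identity of $\A$, we have $M_{\upp} = 0$. Then $\Fm \boxtimes M_{\midd}$ is contractible, since $\varphi$ is a homotopy equivalence.
\end{enumerate}

\section{Extending maps from the lower weight space}\label{sec:Extension}

Let $M$ and $N$ be words over $(A',A)$, where $A,A' \in \{\A,\B\}$. Since $R$ and $S$ lie in diagonal degree zero, a nonzero homogeneous bimodule homomorphism $M_{\low} \to N_{\low}$ is thin. By (W1), so is any 2-morphism of the same bidegree. Thus the next result proves Theorem~\ref{thm:IntroExtension}.

\begin{theorem}\label{thm:Extension}
For each homogeneous bimodule homomorphism $h\co M_{\low} \to N_{\low}$, there is a unique closed thin 2-morphism $f\co M \to N$ with $f_{\low} = h$. It has the same bidegree as $h$.
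\end{theorem}

\begin{proof}
\emph{Middle weight space.} By (W2), we can view $g = \id \boxtimes h$ as a closed thin morphism from $M_{\midd} \boxtimes \Fl$ to $N_{\midd} \boxtimes \Fl$. Homotopic thin morphisms are equal, so condition~\eqref{eq:LowerSquare} says that
\begin{equation}\label{eq:Lift}
f_{\midd} \boxtimes \id = g.
\end{equation}
By Lemma~\ref{lem:Erase}\eqref{it:Injective}, there is at most one solution, and any solution is closed. By Lemma~\ref{lem:Erase}\eqref{it:Image}, a solution exists if $A = \B$. If $A = \A$, it exists once we show that
\[
g(v) \in A'_{\midd} \otimes N_{\midd}\iota_1 \qquad \text{for } v \in M_{\midd}\iota_1.
\]

Write $z \cdot a$ for $\delta(z,a)$. Since $g$ is closed and has no inputs, Lemma~\ref{lem:Erase}\eqref{it:Triangular} gives $g(v) \cdot U_2 = g(v \cdot U_2) = 0$. The left and right actions of $e_1$ agree on $\Fl$, so by (W3) they agree on $\Fl \boxtimes N_{\low}$. Therefore
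\[
e_1g(v) = g(v) \cdot (U_1+U_2) = g(v) \cdot U_1,
\]
and the right side lies in $A'_{\midd} \otimes N_{\midd}\iota_1$ by Lemma~\ref{lem:Erase}\eqref{it:Triangular}. Hence $e_1$ kills the coefficient in $g(v)$ of each generator with right idempotent $\iota_2$. As $g$ is thin, these coefficients lie in the diagonal degree zero part of $A'_{\midd}$, which is $\F_2[U_1] \times \F_2[U_2]$ or $\F_2[e_1]$. In both rings $e_1$ is not a zero divisor, so the coefficients vanish.

\emph{Upper weight space.} Suppose that $M$ and $N$ are not both the identity of $\A$. By (W4) we must take $f_{\upp} = 0$. Condition~\eqref{eq:UpperSquare} then holds, because it compares closed maps with zero domain or contractible codomain.

If both are the identity of $\A$, then $h$ is multiplication by some $p \in R$. The solution of \eqref{eq:Lift} is multiplication by $p(U_1,0)\iota_1+p(0,U_2)\iota_2$. No term of $\Fm$ has a power of $U_i$ as an input, so $\id \boxtimes f_{\midd} = p(0,0)\id$. The bimodule $\Fm$ is nonzero and has no input-free terms, so it is not contractible. Hence $f_{\upp} = p(0,0)$ is the unique scalar satisfying \eqref{eq:UpperSquare}.
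\end{proof}

Let $\Cc$ be the bicategory with objects $R$ and $S$, whose 1-morphisms are formal tensor products of $\Lambda_{\low}$ and $Y_{\low}$, and whose 2-morphisms are bimodule homomorphisms.

\begin{corollary}\label{cor:Functor}
Extension and transposition define a linear, bidegree-preserving functor $\Cc \to 2\Rep(\U^-)$ that reverses 1-morphisms and 2-morphisms.
\end{corollary}

\begin{proof}
Sums in a fixed bidegree, vertical composites, and horizontal composites of closed thin 2-morphisms are closed and thin. They are computed in each weight space separately, so by uniqueness they are the extensions of the corresponding maps in $\Cc$. The same applies to identities, associators, and unitors.
\end{proof}

\section{The skew Howe 2-action}\label{sec:Action}

\subsection{Categorified quantum \texorpdfstring{$\gl(2)$}{gl(2)}}\label{sec:QuantumGroup}

We recall the presentation in \cite[Section 3]{MSV}, reduced modulo $2$. As in \cite{Man}, we allow 2-morphisms of all degrees and do not adjoin shifts. The objects are weights $\mu \in \Z^2$, and we put $n = \mu_1-\mu_2$. The generating 1-morphisms $\E$ and $\Fc$ add $(1,-1)$ and $(-1,1)$ to the weight; they are drawn as upward and downward strands. The generating 2-morphisms are dots $z$, crossings $\psi$ of two parallel strands, and cups and caps of both orientations.

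In a region $\mu$, let $b^+_r$ be the bubble through $\E\Fc\One_\mu$ with $n-1+r$ dots. Let $b^-_r$ be the bubble through $\Fc\E\One_\mu$ with $-n-1+r$ dots. When $r \geq 0$ but the number of dots is negative, these symbols denote \emph{fake bubbles}, defined recursively by $b_0^\pm = 1$ and $\sum_{r+s=j}b^+_rb^-_s = 0$ for $j > 0$. Summation indices are nonnegative throughout. The relations are as follows.
\begin{enumerate}
\item[(R1)] Cups and caps satisfy the zigzag identities. Rotating an upward dot or crossing by a half turn, in either direction, gives the downward one. (Quarter turns of $\psi$ define the sideways crossings.)
\item[(R2)] On $\E\E$ we have $\psi^2 = 0$ and $z_1\psi+\psi z_2 = \psi z_1+z_2\psi = \id$, where $z_i$ is the dot on the $i$th strand. On $\E\E\E$ the braid relation holds.
\item[(R3)] A genuine bubble $b_r^\pm$ is $0$ if $r < 0$ and $1$ if $r = 0$.
\item[(R4)] The curl on $\E\One_\mu$ whose loop extends into the region $\mu$ equals $\sum_{r+s=-n}z^rb_s^+$. The corresponding curl on $\One_\mu\E$ equals $\sum_{r+s=n}b_s^-z^r$.
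\item[(R5)] On $\E\Fc\One_\mu$, the identity plus the composite of two sideways crossings equals
\[
\sum_{r+s+t=n-1}(\text{cup with $r$ dots}) \circ b_s^- \circ (\text{cap with $t$ dots}).
\]
The same holds on $\Fc\E\One_\mu$, with $-n$ in place of $n$ and $b^+$ in place of $b^-$.
\end{enumerate}

Call the weights $(2,0)$, $(1,1)$, and $(0,2)$ \emph{allowed}. The quotient $\Sc(2,2)$ is obtained by killing all other weights.

\subsection{Bimodule maps for 2-morphisms}

Define an $S$-linear map $\partial\co R \to S$ by
\[
\partial(p) = \frac{p(U_1,U_2)+p(U_2,U_1)}{U_1+U_2}.
\]
Directly from the definitions, for $\{i,j\} = \{1,2\}$ we have
\begin{equation}\label{eq:Identities}
\partial(U_ip)+U_j\partial(p) = p, \qquad \partial(S) = 0, \qquad U_i^2+e_1U_i+e_2 = 0.
\end{equation}
The products $\Lambda_{\low} \boxtimes Y_{\low}$ and $Y_{\low} \boxtimes \Lambda_{\low}$ are $R \otimes_S R$ and ${_S}R_S$. Consider the maps
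\begin{align*}
\eta&\co R \to R \otimes_S R, \quad 1 \mapsto 1 \otimes U_1+U_2 \otimes 1, &
\varepsilon&\co R \to S, \quad p \mapsto \partial(p), \\
\varepsilon'&\co R \otimes_S R \to R, \quad p \otimes p' \mapsto pp', &
\eta'&\co S \to R, \quad p \mapsto p.
\end{align*}

\begin{lemma}\label{lem:Frobenius}
These maps are bimodule homomorphisms, and they are the units and counits of a biadjunction between $\Lambda_{\low}$ and $Y_{\low}$.
\end{lemma}

\begin{proof}
Only $\eta$ is not obviously a homomorphism. We have $R = S[U_1]$, and both $U_1\eta(1)$ and $\eta(1)U_1$ equal $U_1 \otimes U_1+e_2 \otimes 1$. The two zigzags of $\eta$ and $\varepsilon$ send $p$ to $\partial(U_1p)+U_2\partial(p)$ and to $\partial(U_2p)+U_1\partial(p)$, and both equal $p$ by \eqref{eq:Identities}. The zigzags of $\eta'$ and $\varepsilon'$ multiply $p$ by $1$.
\end{proof}

We send $(1,1)$ to $\A$, the other two allowed weights to $\B$, and all remaining weights to zero. Between allowed weights, $\E$ and $\Fc$ go to ${^\vee}\Lambda$ if they start at $(1,1)$ and to ${^\vee}Y$ if they end there. To a generating 2-morphism with allowed regions we assign the image, under Corollary~\ref{cor:Functor}, of the following map. Cups correspond to counits because that functor reverses 2-morphisms.
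\[
\begin{array}{l|l|l}
\text{generator} & \text{map in } \Cc & \text{bidegree} \\ \hline
\text{dot on a strand bordering } (0,2) & \text{multiplication by } U_1 & (-2,2) \\
\text{dot on a strand bordering } (2,0) & \text{multiplication by } U_2 & (-2,2) \\
\text{upward or downward crossing} & \chi = \eta'\varepsilon & (2,-2) \\
\text{cup in the region } (1,1) & \varepsilon' & (-1,0) \\
\text{cup in the region } (2,0) \text{ or } (0,2) & \varepsilon & (1,-2) \\
\text{cap in the region } (1,1) & \eta & (-1,2) \\
\text{cap in the region } (2,0) \text{ or } (0,2) & \eta' & (1,0)
\end{array}
\]
The last column agrees with the bigrading on $\Sc(2,2)$ in \cite[Section 8.1]{Man}.

\begin{proposition}\label{prop:Agree}
These 2-morphisms are the ones specified in \cite[Section 8.3]{Man}.
\end{proposition}

\begin{proof}
The lower summands are the same by inspection, and the upper summands are zero. We read off the middle summands from \eqref{eq:Lift} as in the proof of Lemma~\ref{lem:Erase}: form $\id \boxtimes h$, and give the input $\lambda$ to each term that changes the right idempotent. For example, (W2) matches $x_iy_1$ with $\xi_i(1 \otimes U_1)$ and $x_iy_2$ with $\xi_i(1 \otimes 1)$. So $\id \boxtimes \eta$ sends $\xi_1$ to $x_1y_1$ and $\xi_2$ to $x_2y_1+U_2x_2y_2$, and only the term $x_2y_1$ acquires an input. Writing $I_1,I_2$ and $I$ for the generators of the identity bimodules, the full list is
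\[
\begin{array}{ll}
U_i \text{ on } \Lambda\co & x_i \mapsto U_ix_i, \\
U_i \text{ on } Y\co & y_i \mapsto e_1y_i, \quad (y_2,\lambda) \mapsto y_1, \\
\eta\co & I_1 \mapsto x_1y_1, \quad I_2 \mapsto U_2x_2y_2, \quad (I_2,\lambda) \mapsto x_2y_1, \\
\varepsilon'\co & x_1y_1 \mapsto U_1I_1, \quad x_2y_2 \mapsto I_2, \quad (x_1y_2,\lambda) \mapsto I_1, \\
\eta',\ \varepsilon,\ \chi\co & I \mapsto y_2x_2, \quad y_1x_1 \mapsto I, \quad y_1x_1 \mapsto y_2x_2 \quad \text{respectively.}
\end{array}
\]
These are the nonzero entries of Manion's matrices.
\end{proof}

\subsection{Checking the relations}

\begin{theorem}\label{thm:Action}
The assignments above satisfy \textup{(R1)--(R5)}. They therefore define a functor $\dot{\U}_q(\gl(2)) \to 2\Rep(\U^-)$, which descends to a bidegree-preserving functor on $\Sc(2,2)$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:Functor}, it suffices to check the relations in $\Cc$, reading diagrams in reverse. A diagram with a region that is not allowed evaluates to zero. So we need only consider relations whose boundary regions are all allowed. This disposes of the braid relation, which has four different weights on its boundary.

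A diagram with allowed regions is evaluated as follows.
\begin{itemize}
\item Label the regions of weight $(1,1)$ by $R$ and the others by $S$.
\item Replace each dot by $U_1$ or $U_2$, placed in the adjacent $R$-region.
\item Replace each crossing by the smoothing that joins its two $S$-regions. This is the formula $\chi = \eta'\varepsilon$.
\end{itemize}
The result is a crossingless diagram with polynomials in its regions. By Lemma~\ref{lem:Frobenius}, its value depends only on its isotopy class relative to the boundary, as for any biadjoint pair (see \cite[Section 1.2]{ESW}). The three steps depend only on the weights of the regions, so they commute with rotation. This proves (R1).

On $\E\E$, the two dots act on ${_S}R_S$ by $U_1$ and $U_2$, and the crossing acts by $\partial$. Thus (R2) consists of the first two identities in \eqref{eq:Identities}. Reading in reverse only exchanges the two dot relations.

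Let $n = 0$. Here (R3) imposes nothing. Smoothing turns a curl into a single arc, and a sideways crossing into two vertical arcs, so both evaluate to identity maps. This is (R4) and (R5), whose right sides are $b_0^\pm = 1$ and the empty sum respectively.

Finally let $n = \pm 2$. Write $U$ for the variable assigned to dots on strands bordering $\mu$. The bubble in $\mu$ with interior $(1,1)$ and $r+1$ dots has value $\partial(U^{r+1})$. This is $0$ for $r = -1$ and $1$ for $r = 0$. These are the only conditions in (R3), since bubbles of the other orientation are genuine only for $r \geq 3$. Moreover
\[
\sum_{r \geq 0}\partial(U^{r+1})t^r = \frac{1}{(1+U_1t)(1+U_2t)} = \frac{1}{1+e_1t+e_2t^2},
\]
so the fake bubbles of the other orientation, for $r = 0,1,2$, are $1,e_1,e_2$. The curl in (R4) and the double crossing in (R5) each contain a region that is not allowed, so they vanish. The two relations become
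\[
0 = U^2+e_1U+e_2, \qquad p = \partial(Up)+(U+e_1)\partial(p) \quad (p \in R),
\]
and both hold by \eqref{eq:Identities}.
\end{proof}

Theorem~\ref{thm:Action} and Proposition~\ref{prop:Agree} together prove Theorem~\ref{thm:IntroAction}.

\begin{remark}
In \cite[Section 9.1]{Man}, the resulting action of the Soergel category is extended to include multiplication by $U_1$ and $U_2$. The additional relations say that $\varepsilon'\eta = U_1+U_2$ and that $e_1$ and $e_2$ pass through $R \otimes_S R$. They hold in $\Cc$, so Corollary~\ref{cor:Functor} gives this extension as well.
\end{remark}

\end{document}
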